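# Prescribing the character spectrum of ultrafilters on ω without large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle and Shelah showed that, over a model of GCH, any set of cardinals of uncountable cofinality can be forced to be *contained in* the set of characters of ultrafilters on ω. Shelah later produced gaps in this set using large cardinals. We show, without large cardinals and without collapsing cardinals, that the set of characters can be made *equal* to any such set that has a maximum and satisfies a closure condition at its singular limit points. We also determine exactly which sets of regular cardinals occur in proper, ω^ω-bounding, cofinality-preserving extensions of a model of GCH.

## 1. Introduction

The character $\chi(U)$ of an ultrafilter $U$ is the least size of a base of $U$. Put
$$\mathrm{Sp}_\chi=\{\chi(U): U\text{ is a nonprincipal ultrafilter on }\omega\}.$$
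Its largest element is $\mathfrak c$ (Pospíšil), and all its members have uncountable cofinality [BS, Proposition 1.4].

### Previous results

Assume GCH. Brendle and Shelah [BS, Theorem 5 and Corollary 6.1] forced $R\subseteq\mathrm{Sp}_\chi$ for any set $R$ of cardinals of uncountable cofinality. They asked whether the spectrum can have gaps [BS, Question 5]. Shelah asked more generally what restrictions there are on its regular part [Sh1, §0]. To my knowledge, the best results on omitting cardinals are the following, all due to Shelah.

- Starting with measurable cardinals, the regular part of $\mathrm{Sp}_\chi$ can be non-convex [Sh1].
- Let $\Theta_1,\Theta_2$ be disjoint sets of uncountable regular cardinals, where $\theta^{<\theta}=\theta$ for $\theta\in\Theta_1$ and every member of $\Theta_2$ is measurable. Then a cardinal-preserving forcing puts $\Theta_1$ into the spectrum and keeps $\Theta_2$ out, with $\mathfrak c$ above both sets [Sh2].
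- Given infinitely many compact cardinals, and collapsing cardinals, one can obtain $\mathrm{Sp}_\chi\cap\aleph_\omega=\{\aleph_n:n\in u\}$ for any $u\subseteq\omega\setminus\{0\}$. Infinitely many measurables suffice if $u$ omits no two consecutive integers [Sh2].

### New results

A *limit point* of a set $R$ of cardinals is a cardinal $\theta>0$ with $\sup(R\cap\theta)=\theta$. Call $R$ *admissible* if:

- $R$ has a largest element and consists of cardinals of uncountable cofinality;
- for every singular limit point $\theta$ of $R$, we have $\theta^+\in R$ if $\operatorname{cf}\theta=\omega$, and $\theta\in R$ if $\operatorname{cf}\theta>\omega$.

**Theorem A.** *Assume GCH and let $R$ be admissible. There is a proper, $\omega^\omega$-bounding, $\aleph_2$-cc forcing, hence one preserving all cofinalities, which forces*
$$\mathrm{Sp}_\chi=R.$$
*In the extension every member of $R$ is the character of a Ramsey ultrafilter.*

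**Theorem B.** *Assume GCH. For a set $R_0$ of uncountable regular cardinals, the following are equivalent.*

1. *In some proper, $\omega^\omega$-bounding, cofinality-preserving extension, $R_0$ is the set of regular members of $\mathrm{Sp}_\chi$.*
2. *$\theta^+\in R_0$ for every limit point $\theta$ of $R_0$ of countable cofinality.*

Theorem A determines the whole spectrum, including its singular members. Here are some instances.

- Every nonempty finite set of cardinals of uncountable cofinality can be the spectrum. Taking $\{\aleph_1,\aleph_3\}$ answers the character part of [BS, Question 5] from the consistency of ZFC alone.
- For every $u\subseteq\omega\setminus\{0\}$, the spectrum can be $\{\aleph_n:n\in u\}\cup\{\aleph_{\omega+1}\}$. This removes both the compact cardinals and the collapses from Shelah's theorem.
- Let $\lambda$ be singular of uncountable cofinality. The spectrum can consist of $\lambda^{++}$ and all cardinals $\le\lambda$ of uncountable cofinality. It is then cofinal in $\lambda$ and omits $\lambda^+<\mathfrak c$. This answers the part of [BS, Question 6] about characters at $\lambda^+$.

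I do not control $\pi$-characters. I also do not decide whether singular limit points of uncountable cofinality can be omitted.

### Sources of the method

The forcing resembles a countable support product of perfect trees, as studied by Baumgartner [Ba] and Laver [La]. Some trees are symmetric under flipping bits, as in Silver forcing. The others must split along a generic set of levels, an idea related to the ultrafilter-destroying forcings of [Sh3, Chapter VI]. Lemma 5 adapts the minimal-idempotent proof of the Hales–Jewett theorem (see [Bl1]). Section 6 is an isomorphism-of-names argument, of the kind used for other spectra in [Bl2] and [FS].

## 2. The forcing

In Sections 2–6, assume GCH and fix an admissible set $R$. Let $\nu=\min R$ and $\mu=\max R$. "Almost all" means "all but finitely many".

Fix pairwise disjoint sets $C$, $B$ and $I_b$ ($b\in B$) such that
$$|C|=\nu,\qquad |B|=\mu,\qquad |I_b|=\lambda_b,\qquad \{\lambda_b:b\in B\}=R.$$
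Put $I=C\cup\bigcup_b I_b$ and $C_b=C\cup I_b$. A set $J\subseteq I\cup B$ is *closed* if $J\cap I_b\ne\emptyset$ implies $b\in J$. We shall add a real $s_i$ for each $i\in I$ and an ultrafilter $U_b$ of character $\lambda_b$ for each $b\in B$.

For a finite set $g\subseteq\omega$ and a finite or infinite binary sequence $x$, let $x+g$ be obtained by flipping the bits of $x$ at the positions in $g\cap\operatorname{dom}x$. For $t\in2^{<\omega}$, let $[t]\subseteq 2^\omega$ be its cylinder.

A *test* is a sequence $Z=(Z_n)_{n\in\omega}$ of clopen subsets of $2^\omega$. A compact set $K\subseteq 2^\omega$ *passes $Z$ along* an infinite set $A\subseteq\omega$ if every nonempty relatively open subset of $K$ meets $Z_n$ for almost all $n\in A$. For $\varepsilon<2$, let $Z^\varepsilon$ be the test $Z^\varepsilon_n=\{x:x(n)=\varepsilon\}$.

A **condition** $p\in\mathbb P$ consists of the following data, subject to the stated requirements.

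**(P1)** Nonempty compact sets $K_i\subseteq2^\omega$ for $i\in I$, and infinite sets $M_i\subseteq\omega$ for $i\in C$, such that $K_i+\{m\}=K_i$ for all $m\in M_i$.

**(P2)** For each $b\in B$, an infinite set $A_b\subseteq\omega$. For each $b\in B$ and $i\in C_b$, a test $D_{b,i}=(D_{b,i,n})_n$ and a countable set $\mathcal Z_{b,i}$ of tests. The set $K_i$ passes all these tests along $A_b$. If $i\in I_b$, then $Z^0,Z^1\in\mathcal Z_{b,i}$.

**(P3)** For all $b$ and $n$, we have $D_{b,i,n}=2^\omega$ for almost all $i$. For each $b$ and almost all $n\in A_b$, we have $D_{b,i,n}\cap K_i\ne\emptyset$ for all $i\in C_b$.

**(P4)** There is a countable closed set $J$, called a *support* of $p$, such that every component with an index $i$ or $b$ outside $J$ is trivial.

The trivial values are $K_i=D_{b,i,n}=2^\omega$ and $M_i=A_b=\omega$, together with $\mathcal Z_{b,i}=\{Z^0,Z^1\}$ for $i\in I_b$ and $\mathcal Z_{b,i}=\emptyset$ for $i\in C$.

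We put $q\le p$ if the following hold.

**(O1)** $K_i^q\subseteq K_i^p$, $M_i^q\subseteq M_i^p$ and $A_b^q\subseteq^*A_b^p$, for all relevant indices.

**(O2)** For each $b$ and almost all $n\in A_b^q$, we have $D^q_{b,i,n}\cap K_i^q\subseteq D^p_{b,i,n}$ for all $i\in C_b$.

**(O3)** For each $Z\in\mathcal Z^p_{b,i}$ there is $Z'\in\mathcal Z^q_{b,i}$ with $Z'_n\cap K_i^q\subseteq Z_n$ for all $n$.

This is a preorder. If $q\le p$, then $K_i^q$ passes $D^p_{b,i}$ and all tests in $\mathcal Z^p_{b,i}$ along $A_b^q$.

Write $K^p=\prod_iK_i^p$. A *stem* is a family $t=(t_i)_{i\in I}$ of finite binary strings, almost all empty. Put $[t]=\prod_i[t_i]$. If $[t]$ meets $K^p$, define $p^t\le p$ by replacing $K_i$ with $K_i\cap[t_i]$ and $M_i$ with $M_i\setminus|t_i|$. If $q\le p$ and $[t]$ meets $K^q$, then $q^t\le p^t$.

It follows that a generic filter $G$ determines a unique point $s=(s_i)_{i\in I}$ lying in $K^p$ for all $p\in G$. For every clopen set $O\subseteq(2^\omega)^I$,
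$$p\Vdash s\in O\quad\Longleftrightarrow\quad K^p\subseteq O.\tag{1}$$

Define
$$Y_b^p=\{n\in A_b^p: s_i\in D^p_{b,i,n}\text{ for all }i\in C_b\}.$$
If $q\le p$, then $q\Vdash Y_b^q\subseteq^*Y_b^p$. Moreover, by (P3), (O1) and (O2), for every sufficiently large $n\in A_b^q$ some $q^t$ forces $n\in Y_b^p$. So $p$ forces that $Y_b^p$ is infinite. Hence
$$U_b=\{X\subseteq\omega:Y_b^p\subseteq^*X\text{ for some }p\in G\}$$
is a proper filter containing the cofinite sets.

### Readings and renamings

A *reading* is a sequence $F=(f_n)_n$ of functions $(2^\omega)^I\to2$, each depending on finitely many bits. Write $F(x)=\{n:f_n(x)=1\}$. A support of $F$ is a countable closed set containing all coordinates on which the $f_n$ depend. A condition $p$ *reads* a name $\dot X$ by $F$ if $p\Vdash\dot X=F(s)$.

A *renaming* is an injection $\sigma$ from a countable closed set $J$ into $I\cup B$ which sends $J\cap C$ into $C$, $J\cap B$ into $B$, and $J\cap I_b$ into $I_{\sigma(b)}$. It transports conditions and readings with support $J$ to ones with support $\sigma[J]$. It preserves the order between such conditions. By (1), it also preserves the statements
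$$q\Vdash F(s)\subseteq F'(s)\qquad\text{and}\qquad q\Vdash F(s)\cap F'(s)=\emptyset.$$

Enumerate a support of $p$, or of a pair $(p,F)$, without repetition as $(z_k)_k$. The *diagram* is obtained by replacing $z_k$ with $k$ in the data, and recording which of the statements $z_k\in C$, $z_k\in B$ and $z_k\in I_{z_l}$ hold. A diagram is coded by a real, so there are $\aleph_1$ diagrams. Objects with the same diagram correspond under the renaming $z_k\mapsto z'_k$.

**Lemma 1.** *$\mathbb P$ is $\aleph_2$-cc.*

*Proof.* By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $p'$, with supports $J$ and $J'$, which correspond under a renaming fixing $J\cap J'$ pointwise. They agree on the components indexed within $J\cap J'$. Take the components of $p$ indexed within $J$, those of $p'$ indexed within $J'$, and trivial components elsewhere. This is a condition below both. ∎

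## 3. Fusion

A *frame* $H$ consists, for each $i\in I$, of a number $\ell_i$, a nonempty set $H_i\subseteq2^{\ell_i}$ and a set $\Gamma_i\subseteq\ell_i$, such that:

- $\ell_i=0$ for almost all $i$;
- $\Gamma_i=\emptyset$ for $i\notin C$;
- $H_i+g=H_i$ for all $g\subseteq\Gamma_i$.

Thus $\prod_iH_i$ is a finite set of stems.

The frame *fits* $p$ if $[t]\cap K_i^p\ne\emptyset$ for all $i$ and all $t\in H_i$, and $\Gamma_i\subseteq M_i^p$ for $i\in C$. It is *full for* $p$ if, in addition, the cylinders $[t]$, $t\in H_i$, cover $K_i^p$ for every $i$. In that case the conditions $p^t$, $t\in\prod_iH_i$, are predense below $p$.

A frame $H'$ *extends* $H$ if for every $i$ we have $\ell_i'\ge\ell_i$, $\Gamma_i'\supseteq\Gamma_i$ and $\{t{\restriction}\ell_i:t\in H_i'\}=H_i$.

**Lemma 2.** *Suppose $H$ is full for $p$ and $\mathcal D\subseteq\mathbb P$ is open dense. Then there is $q\le p$ such that $H$ is full for $q$ and $q^t\in\mathcal D$ for all $t\in\prod_iH_i$.*

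*Proof.* It suffices to treat one stem $t$ and then repeat finitely many times.

Fix a support of $p$ containing every $i$ with $\ell_i>0$. For $b\in B$ and $i\in C$ in this support, add to $\mathcal Z^p_{b,i}$ all tests $(Z_n+g)_n$ with $Z\in\mathcal Z^p_{b,i}\cup\{D^p_{b,i}\}$ and $g\subseteq\Gamma_i$. Since $K_i^p+g=K_i^p$, the result is a condition $\hat p\le p$.

Choose $r\le\hat p^{\,t}$ in $\mathcal D$. By the choice of $\hat p$, for all $b$, all $i\in C_b$ and all $g\subseteq\Gamma_i$,
$$K_i^r+g\text{ passes every test in }\mathcal Z^p_{b,i}\cup\{D^p_{b,i}\}\text{ along }A_b^r.\tag{2}$$

For a test $Z$ at coordinate $i$, let $\tilde Z_n=Z_n\cup(2^\omega\setminus[t_i])$. Define $q$ by
$$K_i^q=\Big(K_i^p\setminus\bigcup_{g\subseteq\Gamma_i}[t_i+g]\Big)\cup\bigcup_{g\subseteq\Gamma_i}(K_i^r+g),\qquad M_i^q=M_i^r\cup\Gamma_i,\qquad A_b^q=A_b^r,$$
$$D^q_{b,i,n}=D^p_{b,i,n}\cap\tilde D^r_{b,i,n},\qquad \mathcal Z^q_{b,i}=\mathcal Z^p_{b,i}\cup\{\tilde Z:Z\in\mathcal Z^r_{b,i}\}.$$

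Property (P1) holds because $M_i^r\subseteq M_i^p\setminus\ell_i$.

For (P2), note that the displayed pieces of $K_i^q$ are relatively clopen and that $K_i^q\cap[t_i]=K_i^r$. Every piece passes the tests of $p$, by (2) and (P2) for $p$. On $K_i^r$, each $\tilde Z_n$ agrees with $Z_n$. Also, by (O2), for almost all $n\in A_b^r$ the sets $D^q_{b,i,n}$ and $D^r_{b,i,n}$ agree on $K_i^r$ for all $i$. The other pieces are contained in each $\tilde Z_n$, and on them $D^q_{b,i,n}$ agrees with $D^p_{b,i,n}$. This proves (P2) and (P3). Property (P4) is clear.

Finally, $H$ is full for $q$, and the definitions give $q\le p$ and $q^t\le r$. ∎

The next lemma uses the following data:

- a countable closed set $J$, and a list $(b_k)_k$ of $J\cap B$ in which each member occurs infinitely often;
- conditions $p_0\ge p_1\ge\cdots$ with support $J$;
- frames $H^k$ fitting $p_k$, each extending the previous one, with $\ell_i^k=0$ for $i\notin J$;
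- integers $n_0<n_1<\cdots$;
- for each $k$, clopen sets $E_{k,i}$ ($i\in C_{b_k}$), equal to $2^\omega$ outside a finite subset of $J$.

Say that *stage $k$ realizes* a clopen set $O$ *at* $i$ if every $t\in H_i^k$ has an extension $t'\in H_i^{k+1}$ with $[t']\subseteq O$.

**Lemma 3 (Fusion).** *Suppose that:*

- **(F1)** *$\ell_i^k\to\infty$ for $i\in J\cap I$, and $\bigcup_k\Gamma_i^k$ is infinite for $i\in J\cap C$.*
- **(F2)** *For $l\le k$, we have $n_k\in A^{p_l}_{b_k}$ and $E_{k,i}\cap K_i^{p_k}\subseteq D^{p_l}_{b_k,i,n_k}$ for all $i\in C_{b_k}$.*
- **(F3)** *Stage $k$ realizes $E_{k,i}$ at $i$ for all $i\in C_{b_k}$.*
- **(F4)** *If $b\in J\cap B$, $i\in J\cap C_b$ and $Z\in\bigcup_l\mathcal Z^{p_l}_{b,i}$, then stage $k$ realizes $Z_{n_k}$ at $i$ for almost all $k$ with $b_k=b$.*

*Then there is a condition $q$ below all $p_k$ such that, for indices in $J$,*
$$K_i^q=\bigcap_k\bigcup_{t\in H_i^k}[t],\qquad A_b^q=\{n_k:b_k=b\},\qquad D^q_{b_k,i,n_k}=E_{k,i}.$$

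*Proof.* For indices in $J$, also put $M_i^q=\bigcup_k\Gamma_i^k$ and $\mathcal Z^q_{b,i}=\bigcup_l\mathcal Z^{p_l}_{b,i}$. Give all remaining components their trivial values.

Each $m\in M_i^q$ preserves $H_i^k$ for all large $k$, so (P1) holds. Every $t\in H_i^k$ extends to a point of $K_i^q$. For $i\in J$, every nonempty relatively open subset of $K_i^q$ contains $K_i^q\cap[t]$ for some $k$ and some $t\in H_i^k$. Hence (F3) and (F4) give (P2) and (P3).

Since $H^k$ fits $p_l$ for $k\ge l$, we have $K_i^q\subseteq K_i^{p_l}$ and $M_i^q\subseteq M_i^{p_l}$. Together with (F2), this gives $q\le p_l$. ∎

To arrange (F1) and (F4) we use the usual bookkeeping. At each stage, finitely many coordinates and finitely many triples $(b,i,Z)$ that have already appeared are *active*. Each relevant coordinate or triple is active from some stage on.

Elementary submodels below are submodels of a sufficiently large $H(\Theta)$, and they contain $\mathbb P$ and the indexing data.

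**Lemma 4.** *Let $\mathfrak N$ be a countable elementary submodel and let $p\in\mathbb P\cap\mathfrak N$. There is $q\le p$ with the following property. For every open dense $\mathcal D\in\mathfrak N$ there are $p'\in\mathfrak N$ with $q\le p'\le p$ and a frame $H\in\mathfrak N$, full for $p'$, such that $(p')^t\in\mathcal D$ for all $t\in\prod_iH_i$.*

*Consequently $\mathbb P$ is proper and $\omega^\omega$-bounding, and every name for a subset of $\omega$ is read by densely many conditions.*

*Proof.* Put $J=\mathfrak N\cap(I\cup B)$, and list the open dense sets in $\mathfrak N$ as $(\mathcal D_k)_k$. Begin with $p_0=p$ and the trivial frame, in which all $\ell_i=0$.

Suppose $p_k,H^k\in\mathfrak N$ and $H^k$ is full for $p_k$. Choose a large $n_k\in A_{b_k}^{p_k}$ and put $E_{k,i}=D^{p_k}_{b_k,i,n_k}$. If $n_k$ is large enough, then (F2) holds, and for every $i\in C_{b_k}$ and $t\in H_i^k$ the set $K_i^{p_k}\cap[t]$ meets $E_{k,i}$ and meets $Z_{n_k}$ for each active triple $(b_k,i,Z)$. Here (P3) handles the sets $E_{k,i}$ with $\ell_i^k=0$, and only finitely many other requirements remain.

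Increase finitely many of the $\ell_i^k$, with $i\in J$, to obtain a frame $H^{k+1}$, full for $p_k$, which realizes all these clopen sets. In doing so, increase $\ell_i$ for every active $i$, and add a new member of $M_i^{p_k}$ to $\Gamma_i$ for every active $i\in C$. Apply Lemma 2 inside $\mathfrak N$ to $p_k$, $H^{k+1}$ and $\mathcal D_k$, obtaining $p_{k+1}$. Lemma 3 now gives $q$.

Each open dense set in $\mathfrak N$ therefore has a finite subset, contained in $\mathfrak N$, which is predense below $q$. This gives properness and $\omega^\omega$-bounding.

If $\dot X\in\mathfrak N$ names a subset of $\omega$, apply the property to the set of conditions deciding "$n\in\dot X$". Let $f_n$ be the characteristic function of the union of those $[t]$ for which $(p')^t\Vdash n\in\dot X$. Then $q$ reads $\dot X$ by $(f_n)_n$. ∎

## 4. The filters $U_b$ are ultrafilters

Fix $b\in B$ and a condition $p$ reading $\dot X$ by $(f_n)_n$. We shall find $q\le p$ forcing that $Y_b^q$ is contained in $\dot X$ or is disjoint from it.

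Let $J$ be a support of both $p$ and the reading, with $b\in J$. In this section $i$ ranges over $J\cap I$, and all stems and frames are trivial outside $J$. Let $T_i$ be the tree of finite initial segments of members of $K_i^p$.

### 4.1. Monoids of moves

A *move* at $i$ is a function $\varphi:T_i\to T_i$ such that $v\subseteq\varphi(v)$ for all $v$. A *label system* is a family $L=(L_i)_i$ of nonempty finite sets, almost all singletons.

Let $S_L$ be the set of families $(\varphi_{i,a})_{i,\ a\in L_i}$, where $\varphi_{i,a}$ is a move at $i$ and, for almost all $i$, all these moves are the identity. This is a monoid under componentwise composition, where $\varphi\cdot\psi$ means **first $\varphi$, then $\psi$**.

Write $S$ for this monoid when all $L_i$ are singletons. It acts coordinatewise on stems $u$ with $u_i\in T_i$ for all $i$. Each of the finitely many $\mathbf a=(a_i)_i\in\prod_iL_i$ gives a homomorphism
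$$\pi_{\mathbf a}:S_L\to S,\qquad \pi_{\mathbf a}(\varphi)=(\varphi_{i,a_i})_i.$$

For an ultrafilter $\alpha$, the quantifier $\forall^\alpha\varphi$ means "for all $\varphi$ in some member of $\alpha$". The ultrafilters on a monoid $S'$ form a semigroup $\beta S'$, in which
$$X\in\alpha\cdot\gamma\iff\forall^\alpha\varphi\ \forall^\gamma\psi\ \ \varphi\cdot\psi\in X.$$
We use three standard facts [HS, Chapters 2 and 4].

- Taking images of ultrafilters under a homomorphism is again a homomorphism.
- Every right ideal of $\beta S'$ contains an idempotent.
- $\beta S'$ contains a *minimal* idempotent $e$. This means that every idempotent $h$ with $he=eh=h$ equals $e$.

**Lemma 5.** *Let $\alpha\in\beta S_L$ be an idempotent such that every $\pi_{\mathbf a}(\alpha)$ is a minimal idempotent of $\beta S$. For every $\zeta\in\beta S_L$ there is $\gamma\in\beta S_L$ such that*
$$\pi_{\mathbf a}(\alpha\zeta\gamma)=\pi_{\mathbf a}(\alpha)\quad\text{for all }\mathbf a.$$

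*Proof.* Choose an idempotent $h=\alpha\zeta\gamma_0$ in the right ideal $\alpha\zeta\cdot\beta S_L$. Since $\alpha h=h$, the element $h\alpha$ is idempotent and satisfies $\alpha(h\alpha)=(h\alpha)\alpha=h\alpha$. By minimality, $\pi_{\mathbf a}(h\alpha)=\pi_{\mathbf a}(\alpha)$ for every $\mathbf a$. Take $\gamma=\gamma_0\alpha$. ∎

### 4.2. Good frames

For each $d\in J\cap B$, fix a nonprincipal ultrafilter $\mathcal V_d$ on $\omega$ containing $A_d^p$.

For $n\in\omega$, define $\delta^{d,n}\in S$ as follows. Choose a finite set of coordinates and a length $k$ such that $f_n$ and the set $\prod_{i\in C_d}D^p_{d,i,n}$ depend only on the first $k$ bits of those coordinates. At each of these coordinates, let $\delta_i^{d,n}(v)$ be an extension of $v$ in $T_i$ of length at least $k$. If $i\in C_d$ and $K_i^p\cap[v]$ meets $D^p_{d,i,n}$, choose it so that
$$[\delta_i^{d,n}(v)]\subseteq D^p_{d,i,n}.$$
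At the other coordinates use the identity.

For every stem $u$ through the trees $T_i$, the function $f_n$ is constant on $[\delta^{b,n}(u)]$. Let $c(u)\in2$ be the $\mathcal V_b$-limit of these constant values. Fix a minimal idempotent $e\in\beta S$. Let $j\in2$ be such that $\forall^e\varphi\ c(\varphi(\emptyset))=j$, where $\emptyset$ is the empty stem.

Let $g=\emptyset$, or let $i\in C$ and let $g\subseteq M_i^p$ be finite. Then $v\mapsto v+g$ is an automorphism of the tree $T_i$. So for any move $\varphi_i$ at $i$,
$$\varphi_i^g(v)=\varphi_i(v+g)+g$$
is again a move.

To a frame $H$ fitting $p$, associate the label system $L_i=H_i\times\mathcal P(\Gamma_i)$. Call $H$ **good** if there is $\gamma\in\beta S_L$ such that, for every $\mathbf a=((t_i,g_i))_i\in\prod_iL_i$,
$$\forall^e\varphi\ \forall^\gamma\psi\qquad c\Big(\big(\psi_{i,(t_i,g_i)}(\varphi_i^{g_i}(t_i))\big)_i\Big)=j.\tag{3}$$
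The trivial frame is good, as witnessed by the principal ultrafilter at the identity.

Define a homomorphism $S\to S_L$, $\varphi\mapsto\varphi^*$, by $\varphi^*_{i,(t,g)}=\varphi_i^g$. Its composition with any $\pi_{\mathbf a}$ is an automorphism of $S$. Hence the image $e^*$ of $e$ is an idempotent all of whose projections are minimal. In this notation, (3) says that
$$\forall^{\pi_{\mathbf a}(e^*\gamma)}\vartheta\qquad c\big(\vartheta((t_i)_i)\big)=j.\tag{4}$$

**Lemma 6.** *Let $H$ be good and let $d\in J\cap B$. Let $\Lambda\subseteq J\cap I$ be a finite set containing every $i$ with $|H_i|>1$. Let $\mathcal Y_i\subseteq\mathcal Z^p_{d,i}$ be finite for $i\in\Lambda\cap C_d$, and put $\mathcal Y_i=\emptyset$ otherwise.*

*Then for arbitrarily large $n\in A_d^p$ there are a good frame $H'$ extending $H$ and nodes $y_i(t)\supseteq t$ ($t\in H_i$) with the following properties.*

- **(a)** *$\ell_i'>\ell_i$ for $i\in\Lambda$, and $\Gamma_i'\ne\Gamma_i$ for $i\in\Lambda\cap C$.*
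- **(b)** *Each $y_i(t)$ has an extension in $H_i'$. If $i\notin C_d$, each member of $H_i'$ extends some $y_i(t)$.*
- **(c)** *If $i\in C_d$, then $[y_i(t)]\subseteq D^p_{d,i,n}$. If $Z\in\mathcal Y_i$, each $t\in H_i$ has an extension $t'\in H_i'$ with $[t']\subseteq Z_n$.*
- **(d)** *If $d=b$, then $f_n$ has constant value $j$ on $[(y_i(t_i))_i]$ for every $(t_i)_i\in\prod_iH_i$.*

*Proof.* Let $\gamma\in\beta S_L$ witness that $H$ is good. We define a candidate frame from a quadruple $(\varphi,\psi,n,l)\in S\times S_L\times\omega\times\omega$. The phrase "for most quadruples" will mean
$$\forall^e\varphi\ \forall^\gamma\psi\ \forall^{\mathcal V_d}n\ \forall^{\mathcal V_d}l.$$

*Step 1: the candidate.* Put $Q_i=H_i\times(\{0\}\cup\mathcal Y_i)$. For $r\in Q_i$, define a move $\xi_{i,r}$, depending only on $\psi$ and $n$, as follows.

- If $r=(t,0)$, let $\xi_{i,r}(v)=\delta_i^{d,n}(\psi_{i,(t,\emptyset)}(v))$.
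- If $r=(t,Z)$, let $\xi_{i,r}(v)$ be a fixed extension $v'\in T_i$ of $v$ with $[v']\subseteq Z_n$. If there is none, let $\xi_{i,r}(v)=v$.

For $r=(t,z)\in Q_i$ put
$$y_{i,r}=\xi_{i,r}(\varphi_i(t)),\qquad y_i(t)=y_{i,(t,0)}.$$

For $i\in\Lambda\cap C$, let $m_i$ be the least member of $M_i^p$ that is at least $\ell_i+l$. For $i\in\Lambda\setminus C$, let $m_i=\ell_i+l$. If $i\in\Lambda$, $v\in T_i$ and $|v|\le m_i$, let $v^\uparrow$ be the leftmost extension of $v$ in $T_i$ of length $m_i+1$. For $i\notin\Lambda$, put $v^\uparrow=v$.

For most quadruples all the nodes $y_{i,r}^\uparrow$ are defined, because $l$ is quantified last. Put $\Gamma_i'=\Gamma_i\cup\{m_i\}$ for $i\in\Lambda\cap C$. For other $i$ we have $\Gamma_i=\emptyset$, and we put $\Gamma_i'=\emptyset$. Finally, let
$$H_i'=\{y_{i,r}^\uparrow+h:r\in Q_i,\ h\subseteq\Gamma_i'\}.$$
This is a frame that fits $p$, extends $H$, and satisfies (a) and (b).

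For fixed $\varphi$ and $\psi$, property (c) holds for almost all $n\in A_d^p$. Indeed, $\psi_{i,(t,\emptyset)}(\varphi_i(t))$ is empty at almost all coordinates, where (P3) applies. The finitely many remaining requirements follow from (P2).

Property (d) holds for most quadruples, by (3) with all $g_i=\emptyset$ and the definition of $c$. It remains to prove that $H'$ is good for most quadruples.

*Step 2: labels for the new frame.* We use labels that do not depend on the quadruple. Let $\star$ be a new symbol. Put $\hat\Gamma_i=\Gamma_i\cup\{\star\}$ for $i\in\Lambda\cap C$, and $\hat\Gamma_i=\emptyset$ otherwise. For $h\subseteq\hat\Gamma_i$, let $h[l]$ result from replacing $\star$ by $m_i$. Put
$$L_i'=Q_i\times\mathcal P(\hat\Gamma_i)\times\mathcal P(\hat\Gamma_i).$$
For $a=(r,h,h')\in L_i'$ with $r=(t,z)$, write
$$g=h\setminus\{\star\},\qquad \bar a=(t+g,\,g)\in L_i.$$
The formula $\iota(\vartheta)_{i,a}=\vartheta_{i,\bar a}$ defines a homomorphism $\iota:S_L\to S_{L'}$, and $\pi_{\mathbf a}\circ\iota=\pi_{\bar{\mathbf a}}$.

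Given $\psi,n,l$ and a further element $\varphi'\in S$, define
$$\eta_{i,a}(v)=(\varphi_i')^{h'[l]}\big(\xi_{i,r}(v+g)^\uparrow+h[l]\big)$$
whenever the operation $\uparrow$ is defined here. Otherwise put $\eta_{i,a}(v)=v$.

This is a move. To see this, note that if $\star\in h$ and the formula applies, then $m_i\ge|v|$. So on the first $|v|$ positions, adding $h[l]$ exactly undoes the addition of $g$. Almost all these moves are the identity, so $\eta\in S_{L'}$.

The element $\eta$ does not depend on $\varphi$. Since $\varphi_i^g(t+g)=\varphi_i(t)+g$, for most quadruples and all $\varphi'$ we have
$$\eta_{i,a}\big(\varphi_i^g(t+g)\big)=(\varphi_i')^{h'[l]}\big(y_{i,r}^\uparrow+h[l]\big).\tag{5}$$

*Step 3: goodness.* Define $\zeta\in\beta S_{L'}$ by
$$X\in\zeta\iff\forall^\gamma\psi\ \forall^{\mathcal V_d}n\ \forall^{\mathcal V_d}l\ \forall^e\varphi'\quad\eta\in X.$$
Apply Lemma 5 to $\alpha=\iota(e^*)$ and $\zeta$, obtaining $\gamma_1$. Put $\gamma'=\gamma_1\cdot\iota(\gamma)$. For every $\mathbf a\in\prod_iL_i'$,
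$$\pi_{\mathbf a}(\alpha\zeta\gamma')=\pi_{\mathbf a}(\alpha)\cdot\pi_{\mathbf a}(\iota(\gamma))=\pi_{\bar{\mathbf a}}(e^*\gamma).$$

Write $\mathbf a=((r_i,h_i,h_i'))_i$. Apply (4) to the label $\bar{\mathbf a}$, whose stem is $(t_i+g_i)_i$. Then expand the product $\alpha\zeta\gamma'$ into quantifiers and use (5). We find that, for most quadruples,
$$\forall^e\varphi'\ \forall^{\gamma'}\psi'\qquad c\Big(\Big(\psi'_{i,a_i}\big((\varphi_i')^{h_i'[l]}(y_{i,r_i}^\uparrow+h_i[l])\big)\Big)_i\Big)=j.\tag{6}$$

There are only finitely many $\mathbf a$. So we can fix a quadruple, with $n\in A_d^p$ as large as desired, for which (a)–(d) hold and (6) holds for every $\mathbf a$.

Each pair in $H_i'\times\mathcal P(\Gamma_i')$ has the form $(y_{i,r}^\uparrow+h[l],\,h'[l])$ for some $(r,h,h')\in L_i'$. Choose one such label for each pair. By (6), the image of $\gamma'$ under restriction to the chosen labels witnesses that $H'$ is good. ∎

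**Proposition 7.** *Each $U_b$ is forced to be a Ramsey ultrafilter.*

*Proof.* Keep the notation of this section. Put $p_k=p$ for all $k$, and start with the trivial frame. At stage $k$, apply Lemma 6 to $H^k$ with $d=b_k$. Let $\Lambda$ contain the active coordinates, the coordinates of the active triples, and all $i$ with $|H_i^k|>1$. Let $\mathcal Y_i$ consist of the tests $Z$ for which $(b_k,i,Z)$ is active.

We obtain a number $n_k$ larger than its predecessors, a good frame $H^{k+1}$, and nodes $y_i(t)$. Put
$$E_{k,i}=\bigcup_{t\in H_i^k}[y_i(t)]\qquad(i\in J\cap C_{b_k}),$$
and put $E_{k,i}=2^\omega$ outside $J$. Properties (a)–(c) give (F1)–(F4). Let $q\le p$ be the condition given by Lemma 3.

Suppose that $q\in G$ and $n_k\in Y_b^q$, so that $b_k=b$. For $i\in C_b$, the real $s_i$ extends one of the nodes $y_i(t)$ of stage $k$, because $s_i\in E_{k,i}$. For $i\notin C_b$, the same holds by (b). Hence $f_{n_k}(s)=j$ by (d). So $q$ forces $Y_b^q\subseteq\dot X$ if $j=1$, and $Y_b^q\cap\dot X=\emptyset$ if $j=0$. Since densely many conditions read $\dot X$, it follows that $U_b$ is an ultrafilter.

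Next we show that $U_b$ is a P-point. Suppose $p\Vdash\dot X_k\in U_b$ for all $k$. For each $k$, the conditions $r$ with $r\Vdash Y_b^r\subseteq^*\dot X_k$ form an open set that is dense below $p$. Apply Lemma 4 with a model containing these names. Since $Y_b^{(p')^t}=Y_b^{p'}$, the resulting condition $q$ forces $Y_b^q\subseteq^*\dot X_k$ for every $k$.

Finally, take a partition of $\omega$ into finite sets in $V[G]$. By $\omega^\omega$-bounding, there is $h\in V$ such that the piece containing $n$ is bounded by $h(n)$. Any $A_b^p$ can be thinned so that $n<n'$ in $A_b^p$ implies $h(n)<n'$. So some member of $U_b$ meets each piece at most once. A P-point with this property is Ramsey. ∎

## 5. Every member of $R$ is a character

By Lemmas 1 and 4, $\mathbb P$ preserves cofinalities.

For each name $\dot W$ for a subset of $\omega$, fix a maximal antichain of conditions $r$ that read $\dot W$. For each such $r$, fix a reading $F_r$ and a support of the pair $(r,F_r)$. Let $\Sigma(\dot W)$ be the union of these supports. It is a closed set of size at most $\aleph_1$.

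**Proposition 8.** *In $V[G]$ we have $\chi(U_b)=\lambda_b$ for every $b$, and $\mathfrak c=\mu$. No nonprincipal ultrafilter on $\omega$ has character less than $\nu$.*

*Proof.* The set $Y_b^p$ is determined by $s$, by $A_b^p$, and by countably many nontrivial tests $D^p_{b,i}$ with $i\in C_b$. Thus
$$\chi(U_b)\le(|C_b|^{\aleph_0})^V=\lambda_b.$$

For the lower bounds, suppose $p$ forces that $\{\dot W_\tau:\tau<\kappa\}$ is a base of a nonprincipal ultrafilter $\dot U$. Then $\kappa$ is uncountable, so $\Sigma=\bigcup_\tau\Sigma(\dot W_\tau)$ has size at most $\kappa$.

*Suppose $p\Vdash\dot U=U_b$ and $\kappa<\lambda_b$.* Choose $i\in I_b\setminus\Sigma$. There are $q\le p$, $\tau<\kappa$ and $\varepsilon<2$ such that
$$q\Vdash\dot W_\tau\subseteq\{n:s_i(n)=\varepsilon\}.$$
We may assume that $q$ reads $\dot W_\tau$ by some $F$ with support contained in $\Sigma$.

Since $q\Vdash A_b^q\in U_b$, it forces that $\dot W_\tau\cap A_b^q$ is infinite. So there are arbitrarily large $n\in A_b^q$ such that $n\in F(x)$ for some $x\in K^q$. Choose such an $n$ large enough that $K_i^q$ meets $Z_n^{1-\varepsilon}$, and replace $x_i$ by a point of that intersection. This leaves $F(x)$ unchanged and keeps $x$ in $K^q$, contradicting (1).

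*Suppose $\kappa<\nu$.* Choose $i\in C\setminus\Sigma$. There are $q\le p$, $\tau$ and $\varepsilon$ such that
$$q\Vdash\dot W_\tau\subseteq\Big\{n:\sum_{k<n}s_i(k)\equiv\varepsilon\pmod 2\Big\}.$$
Again we may assume that $q$ reads $\dot W_\tau$ by some $F$ with support contained in $\Sigma$. Pick $m\in M_i^q$, and then pick $n>m$ and $x\in K^q$ with $n\in F(x)$. Flipping $x_i(m)$ keeps $x$ in $K^q$ and leaves $F(x)$ unchanged, but it changes the parity at $n$. This contradicts (1).

Finally, there are only $\mu^{\aleph_0}=\mu$ readings in $V$, so $\mathfrak c\le\mu$. Some $U_b$ has character $\mu$, so equality holds. ∎

## 6. There are no other characters

**Proposition 9.** *If $\nu<\kappa<\mu$ and $\kappa\notin R$, then $\kappa\notin\mathrm{Sp}_\chi$ in $V[G]$.*

*Proof.* Suppose $p_0$ forces that $\dot U$ has character $\kappa$ and base $\{\dot W_\tau:\tau<\kappa\}$. Then $\operatorname{cf}\kappa>\omega$. The closed set $\Sigma=\bigcup_\tau\Sigma(\dot W_\tau)$ has size at most $\kappa$.

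*Step 1: a small model.* We claim that there is an elementary submodel $\mathfrak M$, containing all these objects and the associated antichains and readings, such that
$$|\mathfrak M|<\kappa,\qquad \mathfrak M^\omega\subseteq\mathfrak M,\qquad C\subseteq\mathfrak M,\qquad I_b\subseteq\mathfrak M\ \text{ whenever }b\in\mathfrak M\text{ and }\lambda_b<\kappa.\tag{7}$$

Let $\theta=\sup(R\cap\kappa)$. Suppose first that $\theta<\kappa$. If $\operatorname{cf}\theta=\omega$, then $\theta$ is a limit point of $R$, so $\theta^+\in R$. As $\kappa\notin R$, this gives $\theta^+<\kappa$, contrary to the definition of $\theta$. Hence $\operatorname{cf}\theta>\omega$ and $\theta^{\aleph_0}=\theta$. Take a countably closed $\mathfrak M$ of size $\theta$ with $\theta+1\subseteq\mathfrak M$.

If instead $\theta=\kappa$, then admissibility implies that $\kappa$ is regular, and so $\kappa$ is inaccessible by GCH. Take a countably closed $\mathfrak M$ of size less than $\kappa$ with $\mathfrak M\cap\kappa\in\kappa$. In both cases (7) holds.

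We shall show that $p_0$ forces $\{\dot W_\tau:\tau\in\mathfrak M\cap\kappa\}$ to be a base of $\dot U$, which is a contradiction. Let $p\le p_0$ read a name $\dot X$ by $F$. It suffices to find $\tau\in\mathfrak M\cap\kappa$ and an extension of $p$ forcing that $\dot W_\tau$ is contained in $\dot X$ or is disjoint from it.

*Step 2: a copy of $(p,F)$ in $\mathfrak M$.* Let $J$ be a support of $(p,F)$ that includes some support of $p_0$ belonging to $\mathfrak M$. Put $\rho=J\cap\mathfrak M$. Then $\rho$ is closed, belongs to $\mathfrak M$, and is a support of $p_0$.

There is a renaming of $J$ that fixes $\rho$ pointwise and sends $J\setminus\rho$ outside $\Sigma$. To construct it, send the members of $(J\setminus\rho)\cap B$ to distinct members of $B\setminus(\Sigma\cup\rho)$, which is possible because $\mu>\kappa$. Send their coordinates in $J$ into the corresponding sets $I_d$. These sets are disjoint from the closed set $\Sigma\cup\rho$. Since $C\subseteq\mathfrak M$, every remaining member of $J\setminus\rho$ lies in some $I_b$ with $b\in\rho$ and $I_b\not\subseteq\mathfrak M$. By (7) and $\kappa\notin R$, we then have $\lambda_b>\kappa$. So there is room for these members in $I_b\setminus(\Sigma\cup\rho)$.

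Enumerate $J$. The diagram of $(p,F)$ and the part of the enumeration with values in $\rho$ both belong to $\mathfrak M$, by countable closure. By elementarity, there are $p_*,F_*,J_*\in\mathfrak M$ with the same diagram, with $\rho$ enumerated in the same positions, and with $(J_*\setminus\rho)\cap\Sigma=\emptyset$.

Thus a renaming $\sigma:J_*\to J$ fixes $\rho$ pointwise and carries $(p_*,F_*)$ to $(p,F)$. In particular, $p_*\le p_0$.

Working in $\mathfrak M$, choose $q\le p_*$ and $\tau<\kappa$ such that $q$ forces one of the two statements
$$\dot W_\tau\subseteq F_*(s),\qquad \dot W_\tau\cap F_*(s)=\emptyset.$$
We may assume that $q\le r$ for some $r$ in the antichain fixed for $\dot W_\tau$. Then $q$ forces the same statement with $F_r(s)$ in place of $\dot W_\tau$. Choose a support $J'\in\mathfrak M$ of $q$ that contains $J_*$ and the fixed support of $(r,F_r)$. Being countable, $J'$ is a subset of $\mathfrak M$.

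*Step 3: transferring the decision.* Extend $\sigma$ to $J'$ as follows. For each $d\in(J_*\setminus\rho)\cap B$, map $(J'\setminus J_*)\cap I_d$ injectively into $I_{\sigma(d)}\setminus J$. Fix all other members of $J'\setminus J_*$.

For such $d$ we have $\sigma(d)\notin\mathfrak M$, and therefore $I_{\sigma(d)}\cap\mathfrak M=\emptyset$. So every moved point is sent outside $\mathfrak M$, while every fixed point lies in $\mathfrak M$. It follows that the extension is injective and is a renaming.

No point of $\Sigma$ is moved, because $\Sigma$ is closed and disjoint from $J_*\setminus\rho$. Hence $\sigma$ fixes $r$ and $F_r$. Consequently $\sigma q\le p$ and $\sigma q\le r$, and $\sigma q$ forces either $F_r(s)\subseteq F(s)$ or $F_r(s)\cap F(s)=\emptyset$. Since $r\Vdash\dot W_\tau=F_r(s)$ and $p\Vdash\dot X=F(s)$, the condition $\sigma q$ is as required. ∎

Lemmas 1 and 4 and Propositions 7–9 prove **Theorem A**.

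## 7. Proof of Theorem B

The necessity of the closure condition follows from the next ZFC fact. It generalizes the argument of [BS, Proposition 6.3].

**Proposition 10.** *Let $\theta$ be a limit point of $\mathrm{Sp}_\chi$ of countable cofinality. If $\mathfrak d\le\theta^+$ and $\operatorname{cf}([\theta]^{\aleph_0},\subseteq)\le\theta^+$, then $\theta^+\in\mathrm{Sp}_\chi$.*

*Proof.* Choose ultrafilters $V_n$ whose characters increase to $\theta$, with bases $\mathcal B_n$ of size $\chi(V_n)$. For $X\subseteq\omega\times\omega$, let $X_n$ be its $n$-th vertical section. Consider the ultrafilter
$$U=\{X\subseteq\omega\times\omega:\{n:X_n\in V_n\}\in V_0\}.$$

Let $\mathcal A\subseteq U$ have size less than $\theta$. For all large $n$, choose $W_n\in V_n$ that contains no set $X_n\in V_n$ with $X\in\mathcal A$. Then $\bigcup_n\{n\}\times W_n$, taken over these $n$, belongs to $U$ and contains no member of $\mathcal A$. So $\chi(U)\ge\theta$. Since characters have uncountable cofinality, $\chi(U)\ge\theta^+$.

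For the upper bound, fix a cofinal family $\mathcal C$ of at most $\theta^+$ countable subsets of $\bigcup_n\mathcal B_n$. For $a\in\mathcal C$, list $(a\cap V_n)\cup\{\omega\}$ as $(W^a_{n,k})_k$. Let $h$ range over an everywhere dominating family of size $\mathfrak d$. Then the sets
$$\bigcup_{n\in A}\Big(\{n\}\times\bigcap_{k\le h(n)}W^a_{n,k}\Big)\qquad(A\in\mathcal B_0,\ a\in\mathcal C)$$
form a base of $U$ of size at most $\theta^+$. ∎

*Proof of Theorem B.* Assume (1). In the extension $\mathfrak d=\aleph_1$, by $\omega^\omega$-bounding and CH in the ground model. By properness, every countable set of ordinals is covered by a countable ground-model set. Hence $\operatorname{cf}([\theta]^{\aleph_0},\subseteq)\le\theta^+$ for every infinite $\theta$. Proposition 10 now gives (2).

Assume (2). Choose a singular cardinal $\mu>\sup R_0$ of uncountable cofinality. Let $R$ consist of $\mu$, the members of $R_0$, and the singular limit points of $R_0$ of uncountable cofinality. Every limit point of $R$ is a limit point of $R_0$, so $R$ is admissible. Its regular members are exactly those of $R_0$, and Theorem A gives (1). ∎
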